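\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\SR}{\operatorname{SubRank}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\centerline{\Large Approximately Divisible C$^*$-algebras Revisited}

\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We give a one-page proof of the theorem of W.~Li and J.~Shen that two self-adjoint elements suffice to generate any unital separable approximately divisible C$^*$-algebra. Besides the definition, it uses only functional calculus and Baire's theorem. We also give short proofs of their results on topological free entropy dimension and on similarity degree, the latter in the form $\|\pi\|_{cb}\le\|\pi\|^3$.

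\section{Introduction}

Approximate divisibility, a notion due to B.~Blackadar, A.~Kumjian and M.~R{\o}rdam \cite{BKR}, asks that a unital C$^*$-algebra contain almost central finite-dimensional unital subalgebras with no abelian summand. The basic example is the tensor product of a unital separable C$^*$-algebra with a UHF algebra. C.~Olsen and W.~Zame \cite{OZ} proved that such tensor products are singly generated, and W.~Li and J.~Shen \cite{LS} extended this to the whole class. Our main purpose is to give a simple proof of their theorem (see Theorem 3.1).

\vspace{0.2cm}
\noindent\textbf{Theorem:} {\it Every unital separable approximately divisible C$^*$-algebra is generated by two self-adjoint elements.}
\vspace{0.2cm}

We know of two earlier proofs. The one in \cite{LS} starts from the structure theory of \cite{BKR} and builds commuting subalgebras of rapidly growing size. It stores in each of them the matrix coefficients of finitely many elements with respect to all the earlier ones, and then recovers everything by induction from two infinite series. The other combines the theorem of H.~Thiel and W.~Winter \cite{TW} on $\mathcal Z$-stable algebras with the $\mathcal Z$-stability of approximately divisible algebras \cite{ToW}. It relies on \cite{OZ} and on the factorial Stone--Weierstrass theorem. The recent single generation theorems in \cite{BCC,ELN,Ma} assume traces and comparison, which are not available here.

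Our proof is closest to an argument of Thiel \cite[Proposition 4.2]{T2}, who showed that generators are dense in unital separable algebras of real rank zero that absorb a UHF algebra of infinite type. From it we borrow the shape of the perturbation: a small diagonal matrix is added to one generator, and small positive off-diagonal entries to the other. The use of Baire's theorem comes from his work on the generator rank \cite{T1}, and reading a positive element off an off-diagonal entry goes back to \cite{OZ}.

We add two observations. First, real rank zero can be dropped. The perturbation preserves finiteness of the spectrum, so Baire's theorem may be applied on the closure of the finite-spectrum elements, whether or not these are dense. Second, it is enough to capture one positive element at a time, and for this any subalgebra supplied by the definition will do. Thus we need no structure theorem, no commuting sequence of subalgebras and no control of matrix sizes.

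The paper \cite{LS} has two further main results, and we reprove them as well. The first concerns D.~Voiculescu's topological free entropy dimension \cite{V} (see Theorems 4.1 and 4.2).

\vspace{0.2cm}
\noindent\textbf{Theorem:} {\it If self-adjoint elements $x_1,\ldots,x_n$ generate a unital approximately divisible C$^*$-algebra $\A$, then $\delta_{top}(x_1,\ldots,x_n)\le1$. Equality holds when $\A$ has the approximation property.}
\vspace{0.2cm}

Here we keep the strategy of \cite{LS}, which comes from D.~Hadwin and J.~Shen \cite{HS}. However, the only covering estimate we need is the one for a ball in a normed space.

The second concerns R.~Kadison's similarity problem \cite{K}. Li and Shen bounded the similarity degree by $5$, and W.~Qian and J.~Shen \cite{QS} later obtained the bound $3$ for a larger class. A solution of Kadison's problem for all C$^*$-algebras has been announced in \cite{O}. We show that one extra line in the argument of \cite{LS} already gives the exponent $3$, with constant $1$ (see Theorem 5.1).

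\vspace{0.2cm}
\noindent\textbf{Theorem:} {\it Every bounded unital homomorphism $\pi$ from a unital separable approximately divisible C$^*$-algebra into $\B(\mathcal H)$ satisfies $\|\pi\|_{cb}\le\|\pi\|^3$.}
\vspace{0.2cm}

Section 2 fixes notation. The generator theorem is proved in section 3, which uses only Definition 2.1 and Lemma 2.1. Sections 4 and 5 treat entropy dimension and similarity degree, and neither depends on section 3.

\section{Notation and preliminaries}

We write $\A^{s.a}$ for the self-adjoint part of $\A$, and $C^*(a,b)$ for the C$^*$-algebra generated by $a$ and $b$, with no unit adjoined. A unital subalgebra of $\A$ is one that contains $I_\A$. For
$$\B\cong\M_{k_1}(\mathbb C)\oplus\cdots\oplus\M_{k_r}(\mathbb C),$$
put $\SR(\B)=\min_s k_s$. We always fix matrix units $\{e_{ij}^{(s)}\}$ for $\B$ and list the diagonal ones as $e_1,\ldots,e_d$. Integrals in $u$ are taken over the unitary group of $\B$, with respect to Haar probability measure.

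\begin{definition}[\cite{BKR}]
A unital separable C$^*$-algebra $\A$ is approximately divisible if each finite set $F\subseteq\A$ and each $\varepsilon>0$ admit a finite-dimensional unital C$^*$-subalgebra $\B$ with $\SR(\B)\ge2$ such that $\|xy-yx\|<\varepsilon$ for all $x\in F$ and all contractions $y\in\B$.
\end{definition}

\begin{lemma}
For $F,\varepsilon,\B$ as in Definition 2.1, the formula $E_\B(x)=\int uxu^*\,du$ defines a positive linear map from $\A$ into $\B'\cap\A$, and $\|E_\B(x)-x\|<\varepsilon$ for $x\in F$.
\end{lemma}

\begin{proof}
By invariance of Haar measure, $E_\B(x)$ commutes with every unitary of $\B$. Positivity is clear, and $\|uxu^*-x\|=\|ux-xu\|<\varepsilon$ for $x\in F$.
\end{proof}

The rest of this section is needed only in sections 4 and 5. We quote the standard stability of matrix units (see \cite[Lemma 2.3]{BKR} or \cite{L}) in its sequential form.

\begin{lemma}
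Let $\B$ be a finite-dimensional C$^*$-algebra and $\mathcal C_1,\mathcal C_2,\ldots$ unital C$^*$-algebras. Every unital $*$-homomorphism $\B\to\prod_l\mathcal C_l/\bigoplus_l\mathcal C_l$ is induced by maps $\varphi_l:\B\to\mathcal C_l$ that are unital $*$-homomorphisms for all large $l$.
\end{lemma}

The next fact is contained in \cite{BKR}. We include a proof.

\begin{proposition}
Let $\A$ be approximately divisible, $F\subseteq\A$ finite, $\varepsilon>0$ and $N\ge2$. Then $\A$ has a finite-dimensional unital C$^*$-subalgebra $\B$ with $\SR(\B)\ge N$ and $\dist(x,\B'\cap\A)<\varepsilon$ for $x\in F$.
\end{proposition}

\begin{proof}
Lemma 2.1 is the case $N=2$, so it suffices to pass from $N$ to $2N$. Let $\B$ work for $N$, and choose a finite set $F_0\subseteq\B'\cap\A$ with $\dist(x,F_0)<\varepsilon$ for $x\in F$. Lemma 2.1 gives subalgebras $\B_l$ of subrank at least $2$ with $E_{\B_l}(y)\to y$ for all $y\in F_0\cup\B$. Apply Lemma 2.2 to the $*$-homomorphism induced by the maps $E_{\B_l}:\B\to\B_l'\cap\A$. For large $l$ we obtain unital $*$-homomorphisms $\varphi_l:\B\to\B_l'\cap\A$ that converge to the inclusion.

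The algebra $\mathcal D_l=C^*(\varphi_l(\B),\B_l)$ is a quotient of $\B\otimes\B_l$, so its subrank is at least $2N$. For $y\in F_0$, the elements $\int\varphi_l(u)E_{\B_l}(y)\varphi_l(u)^*\,du$ lie in $\mathcal D_l'\cap\A$ and converge to $y$. Hence $\mathcal D_l$ works for large $l$.
\end{proof}

\section{The generator problem}

Let $\mathcal X$ be the norm closure of the set of self-adjoint elements of $\A$ with finite spectrum. It contains $0$, so $\mathcal X\times\A^{s.a}$ is a nonempty complete metric space.

\begin{theorem}
Let $\A$ be a unital separable approximately divisible C$^*$-algebra. The pairs $(a,b)$ with $C^*(a,b)=\A$ form a dense $G_\delta$ subset of $\mathcal X\times\A^{s.a}$. In particular, $\A$ is generated by two self-adjoint elements $a,b$, and hence by the single element $a+\sqrt{-1}\,b$.
\end{theorem}

\begin{proof}
We first show that a small perturbation captures any given positive element.

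\begin{claim}
Let $a,b\in\A^{s.a}$, where $a$ has finite spectrum, and let $x\in\A$ be positive. For every $\varepsilon>0$ there are $a_1,b_1\in\A^{s.a}$, where $a_1$ has finite spectrum, such that
$$\|a_1-a\|<3\varepsilon,\qquad\|b_1-b\|<2\varepsilon,\qquad\dist(x,C^*(a_1,b_1))<\varepsilon.$$
\end{claim}

{\it Proof of the claim.} Let $\Lambda$ consist of $0$ and the spectrum of $a$. We may assume that distinct points of $\Lambda$ are more than $2\varepsilon$ apart. Apply Lemma 2.1 to $F=\{a,b,x\}$, and put $b_0=E_\B(b)$ and $x_0=E_\B(x)\ge0$.

Each point of the spectrum of $E_\B(a)$ is at distance less than $\varepsilon$ from $\Lambda$. The function sending it to the nearest point of $\Lambda$ is continuous on that spectrum. Applying this function to $E_\B(a)$ gives
$$a_0=\sum_{\lambda\in\Lambda}\lambda q_\lambda,\qquad\|a_0-a\|<2\varepsilon,$$
where the $q_\lambda$ are mutually orthogonal projections in $\B'\cap\A$ with sum $I_\A$. Thus $a_0,b_0,x_0$ all commute with $\B$.

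Let $h=h^*\in\B$ be the sum of all the off-diagonal matrix units. Choose distinct numbers $t_1,\ldots,t_d\in(0,\varepsilon)$, choose $\delta>0$ with $\delta\|x_0h\|<\varepsilon$, and set
$$a_1=a_0+\sum_{i=1}^d t_ie_i,\qquad b_1=b_0+\delta x_0h.$$
These elements are self-adjoint and satisfy the two norm estimates.

We have $a_1=\sum_{\lambda,i}(\lambda+t_i)\,q_\lambda e_i$, and the numbers $\lambda+t_i$ are distinct and nonzero. So $a_1$ has finite spectrum, and $C^*(a_1)$ contains every $q_\lambda e_i$, hence every $e_i$.

Fix $i$. Since $\SR(\B)\ge2$, some $e_j$ with $j\ne i$ lies in the same summand of $\B$ as $e_i$. Then $v=e_ihe_j$ is a matrix unit with $vv^*=e_i$, and $e_ib_1e_j=\delta x_0v$. Therefore
$$\delta^2x_0^2\,e_i=(e_ib_1e_j)(e_ib_1e_j)^*\in C^*(a_1,b_1).$$
Summing over $i$ and taking the positive square root gives $x_0\in C^*(a_1,b_1)$. As $\|x-x_0\|<\varepsilon$, {\it the claim is proved.}

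\vspace{0.3cm}

Now let $\{x_m\}_{m=1}^\infty$ be dense in the positive cone of $\A$. For $m,l\ge1$ put
$$\mathcal G_{m,l}=\{(a,b)\in\mathcal X\times\A^{s.a}:\ \dist(x_m,C^*(a,b))<1/l\}.$$
This set is open, being the union of the open sets $\{\|x_m-p(a,b)\|<1/l\}$ over all noncommutative polynomials $p$ without constant term. It is dense by Claim 3.1. By Baire's theorem, $\bigcap_{m,l}\mathcal G_{m,l}$ is a dense $G_\delta$ set. A pair lies in this intersection exactly when $C^*(a,b)$ contains every $x_m$, that is, when $C^*(a,b)=\A$.
\end{proof}

Real rank zero means precisely that $\mathcal X=\A^{s.a}$. So the same proof gives the approximately divisible case of the main theorem of \cite{T2}.

\begin{corollary}
In a unital separable approximately divisible C$^*$-algebra of real rank zero, the single generators form a dense $G_\delta$ set.
\end{corollary}

\section{Topological free entropy dimension}

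Throughout this section $x=(x_1,\ldots,x_n)$ is a tuple of self-adjoint generators of a unital approximately divisible C$^*$-algebra $\A$. Tuples carry the maximum of the operator norms, and $R=4+\|x\|$.

\subsection{Preliminaries}

Enumerate as $p_1,p_2,\ldots$ the noncommutative polynomials in $n$ variables with coefficients in $\mathbb Q+\sqrt{-1}\,\mathbb Q$. Let $\Gamma(k,\varepsilon,m)$ be the set of $T\in(\M_k^{s.a}(\mathbb C))^n$ such that
$$\big|\,\|p_j(T)\|-\|p_j(x)\|\,\big|<\varepsilon\qquad(1\le j\le m).$$
Let $\nu_\infty(\,\cdot\,,\omega)$ denote the least number of open balls of radius $\omega$ needed to cover a set. With the convention $\log0=-\infty$, define
$$\delta_{top}(x;\omega)=\inf_{\varepsilon,m}\limsup_{k\to\infty}\frac{\log\nu_\infty(\Gamma(k,\varepsilon,m),\omega)}{-k^2\log\omega},\qquad
\delta_{top}(x)=\limsup_{\omega\to0^+}\delta_{top}(x;\omega).$$
The approximation property means that, for all $\varepsilon$ and $m$, the set $\Gamma(k,\varepsilon,m)$ is nonempty for infinitely many $k$.

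We use the following consequence of comparing volumes. In a real normed space of dimension $D$, covering the closed ball of radius $r$ requires at least $(r/\omega)^D$ balls of radius $\omega$. If $\omega\le r$, then $(3r/\omega)^D$ such balls with centers in the given ball suffice.

\begin{lemma}
Let $\B\subseteq\A$ be a finite-dimensional unital C$^*$-subalgebra with $\SR(\B)\ge N$, and write $e=(e_1,\ldots,e_d)$. Let $\mathcal Q$ be a finite set of noncommutative polynomials in $n+d$ variables, and let $\eta>0$. Then there are $\varepsilon_0,m_0$ with the following property. For every $k$, each $T\in\Gamma(k,\varepsilon_0,m_0)$ has $\|T\|\le R$ and admits mutually orthogonal projections $P=(P_1,\ldots,P_d)$, with sum $I_k$ and ranks at most $k/N$, such that
$$\|q(T,P)\|<\|q(x,e)\|+\eta\qquad(q\in\mathcal Q).$$
\end{lemma}

\begin{proof}
The norm bound holds once $\varepsilon_0\le1$ and the variables are among $p_1,\ldots,p_{m_0}$. If the rest fails, choose counterexamples $T^{(l)}\in\Gamma(k_l,1/l,l)$. Since $\|p_j(T^{(l)})\|\to\|p_j(x)\|$ for all $j$, the assignment $x\mapsto(T^{(l)})_l$ extends to a unital $*$-homomorphism
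$$\theta:\A\to\textstyle\prod_l\M_{k_l}(\mathbb C)/\bigoplus_l\M_{k_l}(\mathbb C).$$
Lift $\theta|_\B$ by Lemma 2.2, and put $P_i^{(l)}=\varphi_l(e_i)$. Each $e_i$ is one of $N$ mutually orthogonal equivalent projections in $\B$, so $P_i^{(l)}$ has rank at most $k_l/N$ for large $l$. Moreover,
$$\limsup_l\|q(T^{(l)},P^{(l)})\|=\|\theta(q(x,e))\|\le\|q(x,e)\|.$$
So $T^{(l)}$ is not a counterexample when $l$ is large.
\end{proof}

\subsection{The upper bound}

\begin{theorem}
$\delta_{top}(x_1,\ldots,x_n)\le1$.
\end{theorem}

\begin{proof}
Fix $N\ge2$ and $0<\omega<1/(2R+2)$. Proposition 2.1 gives $\B$ of subrank at least $N$ with $\dist(x_j,\B'\cap\A)<\omega/4$, and hence $\|x_j-\sum_ie_ix_je_i\|<\omega/2$, for all $j$. By Lemma 4.1, each $T\in\Gamma(k,\varepsilon_0,m_0)$ admits projections with $\|T_j-\sum_iP_iT_jP_i\|<\omega$ for all $j$.

Let $\mathcal V_k$ be the real space of self-adjoint $k\times k$ matrices whose $(s,t)$ entry vanishes when $|s-t|>k/N-1$. Its dimension is at most $2k^2/N$. In an orthonormal basis that runs through the ranges of $P_1,\ldots,P_d$ in turn, each $\sum_iP_iT_jP_i$ belongs to $\mathcal V_k$. Every unitary matrix is $e^{\sqrt{-1}H}$ for some $H=H^*$ with $\|H\|\le R$. Hence $T$ is within $\omega$ of the image of the ball of radius $R$ in $\M_k^{s.a}(\mathbb C)\oplus\mathcal V_k^n$ under the map
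$$(H,S)\mapsto e^{\sqrt{-1}H}Se^{-\sqrt{-1}H}.$$
This map is $(2R+1)$-Lipschitz on that ball, so
$$\nu_\infty\big(\Gamma(k,\varepsilon_0,m_0),(2R+2)\omega\big)\le(3R/\omega)^{k^2(1+2n/N)}.$$
Taking logarithms and letting $\omega\to0$ gives $\delta_{top}(x)\le1+2n/N$. Now let $N\to\infty$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}
If $\A$ has the approximation property, then $\delta_{top}(x_1,\ldots,x_n)=1$.
\end{theorem}

\begin{proof}
Fix $N\ge2$. Take $\B$ of subrank at least $N$ and a self-adjoint polynomial $q$ with $\|q(x)-\sum_{i=1}^di\,e_i\|<1/8$. Let $\varepsilon_0,m_0$ come from Lemma 4.1, applied to this difference with $\eta=1/8$. Suppose that $\varepsilon\le\varepsilon_0$, $m\ge m_0$ and $T\in\Gamma(k,\varepsilon,m)$. Then $H=q(T)$ satisfies $\|H-\sum_ii\,P_i\|<1/4$. By Weyl's eigenvalue inequality, the spectral projections $Q_i$ of $H$ for the intervals $(i-\frac14,i+\frac14)$ have sum $I_k$ and ranks at most $k/N$.

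Write $Q_i$ as the Cauchy integral of $(\zeta-H)^{-1}$ over the circle $|\zeta-i|=1/2$, on which this resolvent has norm at most $4$. This gives $\|[W,Q_i]\|\le8\|[W,H]\|$ for every matrix $W$. The Leibniz rule gives $\|[W,H]\|\le L\max_j\|[W,T_j]\|$, where $L$ depends only on $q$ and $R$. Thus
\begin{equation}
\Big\|W-\sum_iQ_iWQ_i\Big\|=\Big\|\sum_i[W,Q_i]Q_i\Big\|\le8dL\max_j\|[W,T_j]\|.
\end{equation}

Let $0<\omega<1$ and $\nu=\nu_\infty(\Gamma(k,\varepsilon,m),\omega)$. The set $\Gamma(k,\varepsilon,m)$ contains the unitary orbit of $T$. So there is a list of at most $\nu$ unitaries such that every unitary $U$ satisfies $\|UTU^*-VTV^*\|<2\omega$ for some $V$ in the list. By (1), $V^*U$ is then within $16dL\omega$ of the unit ball of $\bigoplus_iQ_i\M_k(\mathbb C)Q_i$, a space of real dimension at most $2k^2/N$. Hence the unitary group is covered by at most $\nu\,(3/\omega)^{2k^2/N}$ balls of radius $C\omega$, where $C=16dL+1$.

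Every self-adjoint contraction is the real part of a unitary. So the same number of balls of radius $C\omega$ covers the unit ball of $\M_k^{s.a}(\mathbb C)$, and therefore
$$\nu\ge(C\omega)^{-k^2}(\omega/3)^{2k^2/N}.$$
By the approximation property this holds for infinitely many $k$, and $C$ does not depend on $k,\varepsilon,m,\omega$. The infimum defining $\delta_{top}(x;\omega)$ may be restricted to $\varepsilon\le\varepsilon_0$ and $m\ge m_0$, so $\delta_{top}(x)\ge1-2/N$. Let $N\to\infty$ and apply Theorem 4.1.
\end{proof}

\section{Similarity degree}

By a theorem of U.~Haagerup \cite{H}, a bounded unital homomorphism $\pi:\A\to\B(\mathcal H)$ is similar to a $*$-homomorphism if and only if it is completely bounded. G.~Pisier's similarity degree $d(\A)$ \cite{P} is the least exponent $d$ for which an estimate $\|\pi\|_{cb}\le K\|\pi\|^d$ holds for all such $\pi$.

As in \cite{LS}, we make $\pi$ a $*$-homomorphism on a large finite-dimensional subalgebra and use that subalgebra to fold a matrix into one element. We do the first step by the classical averaging of the inner product \cite{D}. The gain comes from inequality (2) below, which says that this averaging does not increase the norm of $\pi$.

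\begin{theorem}
Let $\A$ be a unital separable approximately divisible C$^*$-algebra. Every bounded unital homomorphism $\pi:\A\to\B(\mathcal H)$ satisfies $\|\pi\|_{cb}\le\|\pi\|^3$. In particular $d(\A)\le3$, and $\pi$ is similar to a $*$-homomorphism.
\end{theorem}

\begin{proof}
Put $c=\|\pi\|$ and fix $n$. We must show that $\|[\pi(a_{ij})]\|\le c^3\|[a_{ij}]\|$ for $[a_{ij}]\in\M_n(\A)$. By Proposition 2.1 and continuity, we may assume that all $a_{ij}$ commute with a finite-dimensional unital C$^*$-subalgebra $\B$ of subrank at least $n$.

Let $\mathcal K$ be $\mathcal H$ with the Hilbert norm $|\xi|^2=\int\|\pi(u)\xi\|^2\,du$. Then $c^{-1}\|\xi\|\le|\xi|\le c\|\xi\|$. Each $\pi(u)$ is unitary on $\mathcal K$, so $\pi|_\B$ is a $*$-homomorphism into $\B(\mathcal K)$. For $y\in\A$,
\begin{equation}
|\pi(y)\xi|^2=\int\|\pi(uyu^*)\pi(u)\xi\|^2\,du\le c^2\|y\|^2|\xi|^2.
\end{equation}

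Put $f_{ij}=\sum_se_{ij}^{(s)}$ for $i,j\le n$. The map $\Phi([y_{ij}])=\sum_{i,j}y_{ij}f_{ij}$ is a $*$-homomorphism from $\M_n(\B'\cap\A)$ into $\A$. It is injective, hence isometric, because
$$y_{ij}=\sum_s\sum_{t=1}^{k_s}e_{ti}^{(s)}\,\Phi([y_{ij}])\,e_{jt}^{(s)}.$$
The same argument applies to $\pi(\B)$ and its commutant in $\B(\mathcal K)$, and this commutant contains every $\pi(a_{ij})$. Together with (2), this gives
$$\|[\pi(a_{ij})]\|_{\B(\mathcal K^n)}=\Big\|\pi\Big(\sum_{i,j}a_{ij}f_{ij}\Big)\Big\|_{\B(\mathcal K)}\le c\,\Big\|\sum_{i,j}a_{ij}f_{ij}\Big\|=c\,\|[a_{ij}]\|.$$
Returning from $\mathcal K^n$ to $\mathcal H^n$ multiplies an operator norm by at most $c^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR} B. Blackadar, A. Kumjian and M. R{\o}rdam, {\it Approximately central matrix units and the structure of noncommutative tori}, K-Theory 6 (1992), 267--284.

\bibitem{BCC} B. Bouwen, J. Castillejos and J. Curda, {\it The generator problem for C$^*$-algebras with comparison}, arXiv:2610.13792.

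\bibitem{D} J. Dixmier, {\it Les moyennes invariantes dans les semi-groupes et leurs applications}, Acta Sci. Math. (Szeged) 12 (1950), 213--227.

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu, {\it On the generators of separable unital C$^*$-algebras}, arXiv:2610.17411.

\bibitem{H} U. Haagerup, {\it Solution of the similarity problem for cyclic representations of C$^*$-algebras}, Ann. of Math. 118 (1983), 215--240.

\bibitem{HS} D. Hadwin and J. Shen, {\it Topological free entropy dimension in unital C$^*$-algebras}, J. Funct. Anal. 256 (2009), 2027--2068.

\bibitem{K} R. Kadison, {\it On the orthogonalization of operator representations}, Amer. J. Math. 77 (1955), 600--620.

\bibitem{LS} W. Li and J. Shen, {\it A note on approximately divisible C$^*$-algebras}, arXiv:0804.0465.

\bibitem{L} T. Loring, {\it Lifting Solutions to Perturbing Problems in C$^*$-Algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

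\bibitem{Ma} X. Ma, {\it A single generation theorem for simple unital C$^*$-algebras with CPoU and comparison}, arXiv:2610.28478.

\bibitem{OZ} C. Olsen and W. Zame, {\it Some C$^*$-algebras with a single generator}, Trans. Amer. Math. Soc. 215 (1976), 205--217.

\bibitem{O} OpenAI, {\it Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, github.com/openai/math.

\bibitem{P} G. Pisier, {\it The similarity degree of an operator algebra}, Algebra i Analiz 10 (1998), 132--186.

\bibitem{QS} W. Qian and J. Shen, {\it Similarity degree of a class of C$^*$-algebras}, arXiv:1407.1348.

\bibitem{T1} H. Thiel, {\it The generator rank of C$^*$-algebras}, J. Funct. Anal. 280 (2021); arXiv:1210.6608.

\bibitem{T2} H. Thiel, {\it Generators in $\mathcal Z$-stable C$^*$-algebras of real rank zero}, J. Noncommut. Geom. 16 (2022), 1259--1281; numbering as in arXiv:2006.08404.

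\bibitem{TW} H. Thiel and W. Winter, {\it The generator problem for $\mathcal Z$-stable C$^*$-algebras}, Trans. Amer. Math. Soc. 366 (2014), 2327--2343.

\bibitem{ToW} A. Toms and W. Winter, {\it $\mathcal Z$-stable ASH algebras}, Canad. J. Math. 60 (2008), 703--720.

\bibitem{V} D. Voiculescu, {\it The topological version of free entropy}, Lett. Math. Phys. 62 (2002), 71--82.

\end{thebibliography}

\end{document}
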